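\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand\cF{{\mathcal F}}
\newcommand{\sat}{{\rm sat}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem*{rem}{Remark}

\title{A short proof of the non-induced poset saturation bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A family $\cF\subseteq 2^{[n]}$ contains a non-induced (weak) copy of a poset $P$ if there is an order-preserving injection from $P$ to $\cF$. Let $\sat(n,P)$ be the least size of a family that contains no such copy, but acquires one whenever a further subset of $[n]$ is added.

Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os proved that $\sat(n,P)\le 2^{|P|-2}$ by running a greedy process through all subsets of $[n]$ and studying the structure of its output. We give a shorter proof that needs no structural lemma. We test only $2^{|P|-2}$ sets and verify saturation directly: every missing set either completes a chain of $|P|$ sets, or can take the place of a rejected set in a copy of $P$.
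\end{abstract}

\section{Introduction}

Let $P$ be a finite non-empty poset. A \textit{non-induced copy} of $P$ in a family $\cF\subseteq 2^{[n]}$ is the image of an injection $i:P\rightarrow \cF$ such that $i(p)\subseteq i(q)$ whenever $p\le_P q$. A family without such a copy is \textit{$P$-free}. The problem of finding the largest $P$-free families goes back to Sperner \cite{S} and Erd\H os \cite{Erd} for chains, and to Katona and Tarj\'an \cite{KT} in general.

A $P$-free family is \textit{$P$-saturating} if no other $P$-free subfamily of $2^{[n]}$ contains it, and $\sat(n,P)$ denotes the smallest size of such a family. For the $k$-element chain $C_k$, Gerbner et al.~\cite{G6} observed that the subsets of $[k-3]$ and their complements form a saturating family, so $\sat(n,C_k)\le 2^{k-2}$. They also gave a lower bound exponential in $k$ for large $n$. The base of the exponent in the upper bound was reduced by Morrison, Noel and Scott \cite{MNS}, and again by Martin and Veldt \cite{MV}. Ferrara et al.~\cite{F7} found bounds independent of $n$ for several other posets. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{KLMPP} then settled the general case.

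\begin{theorem}[\cite{KLMPP}]\label{bounded}
If $P$ is a poset with $k$ elements, then $\sat(n,P)\le 2^{k-2}$ for every $n$.
\end{theorem}

The only earlier proof we know is the one in \cite{KLMPP}. It applies a greedy process, based on the colexicographic order, to all $2^n$ sets. Saturation is then automatic, and the work lies in bounding the size. This is done through a lemma consisting of four closure properties of the output, each requiring a comparison of how two sets relate to the sets chosen earlier. The lemma is then iterated, in two cases, to build a long chain through any set that is accepted too late.

We argue the other way round. Only $2^{k-2}$ sets are tested, so the size bound is automatic, and we check saturation. We never have to show that any particular set is accepted, so the closure lemma and its iteration disappear. What remains is a single substitution, which is the same for a set and for its complement.

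The simplification is in the verification, and the construction is not new. The sets we test are those of \cite{G6}. Our process is the initial part of the one in \cite{KLMPP}, with some freedom in the order. The chain we use and the idea of substituting one set for another also occur in \cite{KLMPP}, and Gerbner, Nagy, Patk\'os and Vizer \cite{GNPV} use a one-sided substitution of this kind in grids.

Section 2 contains the proof, which does not rely on any of these results.

\medskip

\textbf{Notation.} We write $[j]=\{1,\dots,j\}$, with $[0]=\emptyset$, and $T_j=[n]\setminus [j]$. All copies are non-induced. In particular, a chain of $|P|$ sets is a copy of $P$, as one sees by taking a linear extension of $P$.

\section{Proof of Theorem \ref{bounded}}

For $k=1$ the empty family is $P$-saturating, and for $k=2$ so is $\{\emptyset\}$. For $n\le k-2$, every family has at most $2^{k-2}$ members. So let $3\le k\le n+1$ and put $m=k-3$. Call the subsets of $[m]$ \textit{small} and their complements in $[n]$ \textit{large}. There are $2^{k-2}$ such sets in total.

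Start with the empty family and perform rounds $j=0,1,\dots,m$. In round $j$, go through the sets $A\subseteq [j]$ that have not been tested yet, in order of increasing size, and test first $A$ and then $[n]\setminus A$. A tested set is added if the family remains $P$-free, and is \textit{rejected} otherwise. Two properties of this order are immediate.
\begin{enumerate}
\item[(a)] The small sets tested by the end of round $j$ are the subsets of $[j]$, and the large ones are the supersets of $T_j$.
\item[(b)] A small set is tested after all its proper subsets, and a large set after all its proper supersets.
\end{enumerate}

The final family $\cF$ is $P$-free and has at most $2^{k-2}$ members, so it suffices to prove the following.

\begin{theorem}\label{greedy}
For every $G\in 2^{[n]}\setminus \cF$, the family $\cF\cup\{G\}$ contains a copy of $P$.
\end{theorem}

\begin{proof}
Consider the nested sequence
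\[
G\cap[0]\subseteq \dots\subseteq G\cap[m]\ \subseteq\ G\ \subseteq\ G\cup T_m\subseteq\dots\subseteq G\cup T_0 .
\]
Suppose that all terms to the left and right of $G$ belong to $\cF$. Then the two inclusions next to $G$ are strict. Each $j\in[m]$ gives one more strict inclusion, on the left if $j\in G$ and on the right if $j\notin G$. So we have a chain of $m+3=k$ sets, which is a copy of $P$.

Otherwise, for some $0\le j\le m$, some $H\in\{G\cap[j],\,G\cup T_j\}$ is not in $\cF$. By (a), $H$ was rejected by the end of round $j$. It therefore forms a copy of $P$ with members of $\cF$ tested before it. Let $F$ be any of these members.
\begin{itemize}
\item If $F\subsetneq H$, then $F$ is not large, by (b). Hence (a) gives $F\subseteq H\cap [j]\subseteq G$.
\item If $F\supsetneq H$, then $F$ is not small, by (b). Hence (a) gives $F\supseteq H\cup T_j\supseteq G$.
\end{itemize}
As $G\notin\cF$, replacing $H$ by $G$ yields a copy of $P$ in $\cF\cup\{G\}$.
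\end{proof}

\begin{rem}
The proof uses only properties (a) and (b) of the order. They also hold if the subsets of $[m]$ are listed colexicographically, each followed by its complement. Thus the greedy colex process of \cite{KLMPP} has already produced a saturating family after its first $2^{k-3}$ pairs of sets, and it adds nothing later. This recovers the more precise form of Theorem \ref{bounded} given in \cite[Theorem 2.3]{KLMPP}.
\end{rem}

\subsection*{Concluding remarks}

The proof selects a $P$-saturating subfamily from one particular $C_k$-saturating family. For large $k$ and $n$ there are much smaller $C_k$-saturating families \cite{MNS,MV}, but we do not know how to make such a selection from them. In particular, our argument does not decide the following question, to which a positive answer is conjectured in \cite{KLMPP}.

\begin{question}
Does $\sat(n,P)\le \sat(n,C_{|P|})$ hold for every finite poset $P$?
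\end{question}

\end{document}
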